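\documentclass[12pt]{amsart}

\usepackage{amsfonts,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}

\numberwithin{equation}{section}

\newcommand{\CC}{C_k}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\SSS}{\mathcal{S}}
\newcommand{\w}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\phi}{\varphi}

\title[The Ascoli property without paracompactness]{The Ascoli property for function spaces\\ without paracompactness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a metrizable space $X$, Gabriyelyan, K\k{a}kol and Plebanek showed that $\CC(X)$ is Ascoli iff it is a $k_\IR$-space iff $X$ is locally compact. This was later extended to paracompact spaces of point-countable type. We prove, with no covering assumption, that if $X$ is of point-countable type and $\CC(X)$ is Ascoli, then $X$ is a locally compact $\mu$-space.

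For an arbitrary Tychonoff space $X$ we show that $\CC(X,Y)$ is Ascoli for all Banach spaces $Y$ iff every moving off family in $X$ has an infinite strongly compact-finite subfamily, that is, iff $\CC(X)$ is $\kappa$-Fr\'echet--Urysohn.

In contrast with the pointwise topology, $Y=\IR$ does not suffice here. Using an Aronszajn tree, we construct in ZFC a locally compact first countable space $X$ such that $\CC(X)$ is a $k_\IR$-space, hence Ascoli, but is neither $\kappa$-Fr\'echet--Urysohn nor Baire. For a second such space, $\CC(X)$ is Ascoli but not a $k_\IR$-space.
\end{abstract}

\maketitle

\section{Introduction}

Weak forms of metrizability for function spaces are usually studied by translating them into properties of the domain. We are concerned with the implications
\[
k_\IR\text{-space}\;\Longrightarrow\;\text{Ascoli}\;\Longleftarrow\;\kappa\text{-Fr\'echet--Urysohn},
\]
due to Noble \cite{Noble} and Gabriyelyan \cite{G1}, respectively. All spaces are Tychonoff, Banach spaces are real and nonzero, and $\II=[0,1]$. We write $\CC(X,Y)$ for the space of continuous maps $X\to Y$ with the compact-open topology, and $\CC(X)=\CC(X,\IR)$. A space $Z$ is {\em Ascoli} \cite{BG} if all compact subsets of $\CC(Z)$ are evenly continuous or, equivalently, equicontinuous. The other standard notions are recalled in Section \ref{s:lc}.

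Gabriyelyan, K\k{a}kol and Plebanek \cite[Question 1.3]{GKP} asked when $\CC(X,Y)$ is Ascoli. They proved the following theorem for metrizable $X$, and it was extended to the stated form by Gabriyelyan, Greb\'{\i}k, K\k{a}kol and Zdomskyy.

\begin{theorem}[\cite{GKP,GGKZ}]\label{t:known}
For a paracompact space $X$ of point-countable type, $\CC(X)$ is Ascoli if and only if it is a $k_\IR$-space if and only if $X$ is locally compact.
\end{theorem}

Without paracompactness, local compactness is not sufficient, because $\CC(\w_1)$ is not Ascoli \cite{GGKZ2}. Related results can be found in \cite{Banakh,G2}.

For the pointwise topology the problem is solved: $C_p(X)$ is Ascoli exactly when it is $\kappa$-Fr\'echet--Urysohn \cite{GGKZ,G1}. The latter property is also understood for $\CC(X)$. A family of nonempty compact subsets of $X$ is {\em moving off} if every compact subset of $X$ misses one of its members. A family of sets is {\em compact-finite} if every compact set meets only finitely many of them, and {\em strongly compact-finite} if it has a compact-finite open expansion. As in \cite{GOR}, we say that $X$ has {\em property $(\kappa_k)$} if every moving off family has an infinite strongly compact-finite subfamily.

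\begin{theorem}[\cite{Sakai}]\label{t:Sakai}
The space $\CC(X)$ is $\kappa$-Fr\'echet--Urysohn if and only if $X$ has property $(\kappa_k)$.
\end{theorem}

If one asks instead for an infinite subfamily with a discrete open expansion, one obtains the {\em moving off property} (MOP) of Gruenhage and Ma. They proved that for $q$-spaces, in particular for spaces of point-countable type, the MOP is equivalent to $\CC(X)$ being Baire \cite{GM}.

These results leave two natural problems.

\begin{question}\label{q:main}
Is local compactness still necessary in Theorem \ref{t:known} if $X$ is not paracompact? Is it true, for every $X$, that $\CC(X)$ is Ascoli if and only if $X$ has property $(\kappa_k)$?
\end{question}

We settle both. The first has a positive answer, for a wide class of ranges.

\begin{theorem}\label{t:lc}
Let $X$ be a space of point-countable type and let $Y$ be a space containing an arc. If $\CC(X,Y)$ is Ascoli, then $X$ is a locally compact $\mu$-space.
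\end{theorem}

Metrizable spaces, stratifiable spaces and subspaces of linearly ordered spaces are monotonically normal. So the next corollary covers both the metrizable case from \cite{GKP} and the case of ordinals from \cite{GGKZ2}.

\begin{corollary}\label{c:mn}
For a monotonically normal space $X$ of point-countable type, $\CC(X)$ is Ascoli if and only if it is a $k_\IR$-space if and only if $X$ is locally compact and paracompact.
\end{corollary}

The second problem has a positive answer as soon as the range, or a compact subset of the domain, is large enough. Below $d(Y)$ is the density of $Y$ and $w(K)$ is the weight of $K$.

\begin{theorem}\label{t:char}
Let $X$ be a space and $Y$ a Banach space. Assume that every moving off family in $X$ has a moving off subfamily $\KK$ such that $|\KK|\le d(Y)$, or $|\KK|\le w(K)$ for some compact $K\subset X$. Then the following assertions are equivalent:
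\begin{enumerate}
\item[{\rm (i)}] $\CC(X,Y)$ is Ascoli;
\item[{\rm (ii)}] $\CC(X,Y)$ is $\kappa$-Fr\'echet--Urysohn;
\item[{\rm (iii)}] $X$ has property $(\kappa_k)$.
\end{enumerate}
\end{theorem}

If all compact subsets of $X$ are finite, the assumption holds for $Y=\IR$, in agreement with the theorem on $C_p(X)$. For any $X$ it holds when $d(Y)$ is large, and we get a characterization with no assumption on $X$.

\begin{corollary}\label{c:char}
The space $\CC(X,Y)$ is Ascoli for every Banach space $Y$ if and only if $X$ has property $(\kappa_k)$. For $X$ of point-countable type, this happens if and only if $X$ is locally compact and has the MOP, and if and only if $\CC(X)$ is Baire.
\end{corollary}

Our main result shows that the assumption of Theorem \ref{t:char} cannot be dropped. Thus the second problem has a negative answer in general. No additional set-theoretic axioms are used.

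\begin{theorem}\label{t:main}
There is a locally compact first countable space $X$ of cardinality $\w_1$ such that
\begin{enumerate}
\item[{\rm (i)}] for every separable Banach space $Y$, all sequentially continuous real functions on $\CC(X,Y)$ are continuous; in particular, $\CC(X)$ is a $k_\IR$-space and is Ascoli;
\item[{\rm (ii)}] $X$ fails $(\kappa_k)$, so $\CC(X)$ is neither $\kappa$-Fr\'echet--Urysohn nor Baire;
\item[{\rm (iii)}] $\CC(X,Y)$ is not Ascoli for any nonseparable Banach space $Y$, and $\CC(X\oplus K)$ is not Ascoli for any nonmetrizable compact space $K$.
\end{enumerate}
\end{theorem}

Finally, the first equivalence in Theorem \ref{t:known} also depends on paracompactness.

\begin{theorem}\label{t:notkR}
There is a locally compact first countable space $X$ such that $\CC(X)$ is Ascoli but not a $k_\IR$-space.
\end{theorem}

This answers the part of \cite[Question 6.8]{GKP} that concerns the compact-open topology. The part that concerns $C_p(X)$ was answered in \cite{GGKZ2}; see also \cite{GR}.

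We do not obtain an intrinsic description of all spaces $X$ for which $\CC(X)$ itself is Ascoli. In Section \ref{s:notkR} we explain what Theorem \ref{t:main} says about the form of such a description.

\section{Local compactness. Proof of Theorem \ref{t:lc}}\label{s:lc}

A space $X$ is said to be
\begin{itemize}
\item a {\em $k_\IR$-space} if every real function on $X$ whose restrictions to compact sets are continuous is continuous;
\item {\em $\kappa$-Fr\'echet--Urysohn} if each point in the closure of an open set $U$ is the limit of a sequence from $U$;
\item {\em of point-countable type} if each point lies in a compact set having a countable base of neighborhoods;
\item a {\em $\mu$-space} if every functionally bounded set (a set on which all continuous real functions on $X$ are bounded) has compact closure.
\end{itemize}
Spaces of point-countable type include first countable and \v{C}ech-complete spaces. They are $k$-spaces, and hence Ascoli by \cite[3.4.20]{Eng}.

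We write $\|f\|_L=\sup_{x\in L}\|f(x)\|$, with $\|f\|_\emptyset=0$, and $a^+=\max\{a,0\}$. For a compact set $S\subset\CC(X)$, define a map into the Banach space $C(S)$ by
\[
e_S:X\to C(S),\qquad e_S(x)(f)=f(x).
\]
Equicontinuity of $S$ means that $e_S$ is continuous.

We use the following form of \cite[Proposition 2.1]{GKP}. In the language of \cite{Banakh}, it says that Ascoli spaces contain no strict fans.

\begin{lemma}\label{l:fan}
Let $\phi_i:Z\to[0,\infty)$, $i\in I$, be continuous functions vanishing at a point $z\in Z$. Suppose that
\begin{enumerate}
\item[{\rm (i)}] on each compact subset of $Z$, all but finitely many $\phi_i$ vanish identically;
\item[{\rm (ii)}] each neighborhood of $z$ contains a point at which some $\phi_i$ is at least $1$.
\end{enumerate}
Then $Z$ is not Ascoli.
\end{lemma}

\begin{proof}
By (i), every neighborhood of $0$ in $\CC(Z)$ contains all but finitely many $\phi_i$. So $\{\phi_i:i\in I\}\cup\{0\}$ is compact. By (ii), it is not equicontinuous at $z$.
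\end{proof}

The next proposition replaces paracompactness. Its proof extends the argument given for ordinals in \cite{GGKZ2}.

\begin{proposition}\label{p:mu}
If $X$ and $\CC(X,\II)$ are Ascoli, then $X$ is a $\mu$-space.
\end{proposition}

\begin{proof}
Suppose that $A\subset X$ is functionally bounded and $\overline A$ is not compact. Choose points $x_\alpha\in A$ by transfinite recursion: put $L_\alpha=\overline{\{x_\beta:\beta<\alpha\}}$ and, as long as $L_\alpha$ is compact, take $x_\alpha\in A\setminus L_\alpha$. The points are distinct, so the recursion stops at an ordinal $\lambda$ for which $L_\lambda$ is not compact. For $\alpha<\lambda$ and $f\in\CC(X,\II)$ set
\[
\phi_\alpha(f)=\big(2f(x_\alpha)-2\|f\|_{L_\alpha}-1\big)^+ .
\]
We check the conditions of Lemma \ref{l:fan} at the zero function.

(i) Let $S\subset\CC(X,\II)$ be compact. Since $e_S$ is continuous, $e_S(A)$ is functionally bounded in the metric space $C(S)$, and therefore totally bounded. If $\phi_\alpha$ does not vanish on $S$, then $\|e_S(x_\alpha)-e_S(x_\beta)\|>1/2$ for all $\beta<\alpha$. Hence there are only finitely many such $\alpha$.

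(ii) Let $L\subset X$ be compact. As $L_\lambda$ is not compact, some $x_\alpha$ lies outside $L$. Take $f\in C(X,\II)$ that vanishes on $L\cup L_\alpha$ and has $f(x_\alpha)=1$. Then $\phi_\alpha(f)=1$.

Thus $\CC(X,\II)$ is not Ascoli, a contradiction.
\end{proof}

The doubly indexed family in the next proof goes back to Pol \cite{Pol}; compare \cite[Proposition 2.3]{GKP}.

\begin{proposition}\label{p:nbhd}
Let $X$ and $\CC(X,\II)$ be Ascoli. Then every compact set $K\subset X$ with a countable base of neighborhoods has a compact neighborhood.
\end{proposition}

\begin{proof}
Let $(V_n)_{n\ge1}$ be a decreasing open base at $K$, and suppose that no $\overline{V_n}$ is compact. By Proposition \ref{p:mu}, no $V_n$ is functionally bounded. So for each $n$ there is a sequence $(x_{n,m})_{m\ge1}$ in $V_n$ that is not contained in any compact set. Pick also $y_m\in V_m\setminus K$. For $f\in\CC(X,\II)$ set
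\[
\phi_{n,m}(f)=\min\Big\{\big(2(f(x_{n,m})-\|f\|_K)-1\big)^+,\ \big(2n(f(y_m)-\|f\|_K)-1\big)^+\Big\}.
\]
Again we apply Lemma \ref{l:fan} at the zero function.

(i) Let $S\subset\CC(X,\II)$ be compact and $\eta>0$. The set of all $x$ with $\dist(e_S(x),e_S(K))<\eta$ is a neighborhood of $K$, so it contains some $V_{j(\eta)}$. Thus $f<\|f\|_K+\eta$ on $V_{j(\eta)}$ for every $f\in S$. If $\phi_{n,m}$ does not vanish on $S$, it follows that $n<j(\frac12)$ and $m<j(\frac1{2n})$. Only finitely many pairs satisfy this.

(ii) Let $L\supset K$ be compact and $n\ge1$. Choose $m$ with $x_{n,m}\notin L$, and $g,h\in C(X,\II)$ with $g|_L=0$, $g(x_{n,m})=1$, $h|_K=0$ and $h(y_m)=1$. Then $f=\max\{g,h/n\}$ satisfies $\|f\|_L\le1/n$ and $\phi_{n,m}(f)=1$.

This contradicts the Ascoli property of $\CC(X,\II)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:lc}]
Continuous maps from a compact subset of $Y$ to $\II$ extend over $Y$, so an arc in $Y$ is a retract of $Y$. Hence $\CC(X,\II)$ is homeomorphic to a retract of $\CC(X,Y)$. Retracts of Ascoli spaces are Ascoli \cite[Proposition 5.2]{BG}, and Propositions \ref{p:mu} and \ref{p:nbhd} apply.
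\end{proof}

\begin{proof}[Proof of Corollary \ref{c:mn}]
By Theorems \ref{t:known} and \ref{t:lc}, it is enough to show that a monotonically normal locally compact $\mu$-space $X$ is paracompact. If it is not, then by the Balogh--Rudin theorem \cite{BR} it has a closed subspace homeomorphic to a stationary subset $A$ of a regular uncountable cardinal $\tau$. Being locally compact, $A$ is open in its closure $\overline A\subset\tau$. The closed set $\overline A\setminus A$ misses the stationary set $A$, so it is bounded. Therefore a final segment of $A$ is closed and unbounded in $\tau$. This gives a closed, countably compact, noncompact subset of $X$, which is impossible in a $\mu$-space.
\end{proof}

\section{Moving off families. Proof of Theorem \ref{t:char}}

The first part of the next proof uses an observation from \cite[Proposition 4.1]{KKM}. The countable case follows the argument for $C_p(X)$ in \cite{GGKZ}; see also the last section of \cite{G2}. The new point is the uncountable case.

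\begin{proposition}\label{p:small}
Let $Y$ be a Banach space such that $\CC(X,Y)$ is Ascoli, and let $\KK$ be a moving off family in $X$. If $|\KK|\le d(Y)$, or $|\KK|\le w(K)$ for some compact $K\subset X$, then $\KK$ has an infinite strongly compact-finite subfamily.
\end{proposition}

\begin{proof}
Suppose that there is no such subfamily. For $C\in\KK$, the function $m_C(f)=\min_{x\in C}\|f(x)\|$ is continuous on $\CC(X,Y)$. We first show that
\begin{equation}\label{e:bounded}
\sup\{m_C(f):C\in\KK,\ f\in S\}<\infty\quad\text{for every compact }S\subset\CC(X,Y).
\end{equation}
Otherwise there are $f_n\in S$ and $C_n\in\KK$ with $C_n\subset O_n:=\{x:\|f_n(x)\|>n\}$. As $S$ is uniformly bounded on compact sets, the sequence $(O_n)$ is compact-finite. In particular, each set occurs only finitely often among the $C_n$. So they form an infinite strongly compact-finite subfamily, contrary to our assumption.

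Fix a unit vector $y\in Y$. In both cases below we get a contradiction from Lemma \ref{l:fan}, applied at the zero function.

{\em Case 1. $\KK=\{C_n:n\in\w\}$ is countable.} Put $\phi_n=(m_{C_n}-n)^+$. Condition (i) follows from \eqref{e:bounded}. Given a compact $L\subset X$, choose $C_n$ disjoint from $L$, and $g\in C(X,\II)$ equal to $0$ on $L$ and to $1$ on $C_n$. The map $f=(n+1)gy$ vanishes on $L$ and $\phi_n(f)=1$. This gives (ii).

{\em Case 2. $\KK$ is uncountable.} For a nonempty compact $K\subset X$, the space $G=\{f|_K:f\in C(X,Y)\}$ with the supremum norm contains isometric copies of $Y$ and of $C(K)$. Since $d(C(K))\ge w(K)$, we can choose $K$ so that $d(G)\ge|\KK|$. Riesz's lemma and transfinite recursion give unit vectors $b_C\in G$, $C\in\KK$, with mutual distances at least $1/2$. For $n\ge1$ and $C\in\KK$ put
\[
\phi_{n,C}(f)=\min\Big\{\big(m_C(f)-n\big)^+,\ \big(1-8\|nf-b_C\|_K\big)^+\Big\}.
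\]
Let $S\subset\CC(X,Y)$ be compact. By \eqref{e:bounded}, all $\phi_{n,C}$ with $n$ large enough vanish on $S$. For a fixed $n$, the compact set $\{nf|_K:f\in S\}$ meets only finitely many of the balls of radius $1/8$ around the points $b_C$. This proves (i).

To prove (ii), let $L\supset K$ be compact and $n\ge1$. Choose $C\in\KK$ disjoint from $L$, and $g\in C(X,\II)$ equal to $0$ on $L$ and to $1$ on $C$. Let $b\in C(X,Y)$ extend $b_C$. Composing with the radial retraction onto the unit ball, we may assume that $\|b\|_X\le1$. Then
\[
f=\tfrac1n(1-g)b+(n+1)gy
\]
satisfies $\|f\|_L\le1/n$ and $\phi_{n,C}(f)=1$.
\end{proof}

For $Y=\IR$ the next statement is a part of Sakai's Theorem \ref{t:Sakai}. We include the proof because we need it for vector-valued maps.

\begin{proposition}\label{p:kFU}
If $X$ has property $(\kappa_k)$, then $\CC(X,Y)$ is $\kappa$-Fr\'echet--Urysohn for every Banach space $Y$.
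\end{proposition}

\begin{proof}
We may assume that $X$ is not compact. Then the singletons form a moving off family, so there is a compact-finite sequence $(x_n)_{n\ge1}$ of points of $X$.

Let $U\subset\CC(X,Y)$ be open with $0\in\overline U$. Call a pair $(f,K)$ {\em admissible} if $f\in C(X,Y)$, $K\subset X$ is compact, and $U$ contains every continuous map that agrees with $f$ on $K$. Consider the compact sets
\[
C(n,f,K)=\{x_n\}\cup\{x\in K:\|f(x)\|\ge1/n\},\qquad n\ge1,\ (f,K)\text{ admissible}.
\]
They form a moving off family. Indeed, given a compact $L$, take $x_n\notin L$, then $f\in U$ with $\|f\|_L<1/n$, and then $K$ such that $(f,K)$ is admissible.

By $(\kappa_k)$ there is a compact-finite sequence of open sets $O_j\supset C(n_j,f_j,K_j)$. Since $x_{n_j}\in O_j$, we have $n_j\to\infty$. Choose $\chi_j\in C(X,\II)$ equal to $1$ on $K_j$ and to $0$ outside the open set $O_j\cup\{x:\|f_j(x)\|<1/n_j\}$, which contains $K_j$. Then $\chi_jf_j\in U$, and $\|\chi_jf_j\|_{X\setminus O_j}\le1/n_j$. Hence $\chi_jf_j\to0$.
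\end{proof}

\begin{proof}[Proof of Theorem \ref{t:char}]
(i)$\Rightarrow$(iii) follows from Proposition \ref{p:small}, and (iii)$\Rightarrow$(ii) is Proposition \ref{p:kFU}. Finally, (ii)$\Rightarrow$(i) holds because all $\kappa$-Fr\'echet--Urysohn spaces are Ascoli \cite{G1}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:char}]
If $X$ has $(\kappa_k)$, use Proposition \ref{p:kFU} and \cite{G1}. For the converse, apply Theorem \ref{t:char} to a Banach space $Y$ with $d(Y)\ge2^{|X|}$.

The MOP always implies $(\kappa_k)$. Let $X$ be of point-countable type and have $(\kappa_k)$. Then $\CC(X)$ is Ascoli, so $X$ is locally compact by Theorem \ref{t:lc}. An infinite strongly compact-finite family of compact sets in $X$ therefore has a locally finite expansion by relatively compact open sets. Infinitely many of these open sets have pairwise disjoint closures, and they form a discrete family. So $X$ has the MOP. The last equivalence is the theorem of \cite{GM} quoted in the introduction.
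\end{proof}

\section{Aronszajn trees. Proof of Theorem \ref{t:main}}\label{s:tree}

Fix an Aronszajn tree $T\subset2^{<\w_1}$ that is closed under initial segments and contains $t^\frown0$ and $t^\frown1$ whenever $t\in T$. Thus every level $T_\alpha=T\cap2^\alpha$, $\alpha<\w_1$, is countable and nonempty, and $T$ has no uncountable chain. Such a tree exists in ZFC. Indeed, take an Aronszajn subtree of $\w^{<\w_1}$ (see \cite[Chapter II, \S5]{Kunen}), code each of its nodes $t\in\w^\alpha$ by the characteristic function of $\{\w\cdot\xi+t(\xi):\xi<\alpha\}\subset\w\cdot\alpha$, and take all finite extensions of the codes.

We write $|t|$ for the height of $t$ and $[t]=\{u\in T:u\subset t\}$, where $\subset$ allows equality. A node is a {\em successor} or a {\em limit} node if its height is a successor or a nonzero limit ordinal, respectively. For a successor node $v$, let $v^-$ be its immediate predecessor and $v^*$ the other immediate successor of $v^-$.

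The tree carries the interval topology: nonlimit nodes are isolated, and a limit node $s$ has basic neighborhoods $[s]\setminus[s\res\beta]$, $\beta<|s|$. This topology is Hausdorff, and each $[t]$ is a countable compact open set.

We recall a classical fact.

\begin{fact}\label{f:finite}
If $D\subset T$ is closed under initial segments and $D\cap T_\alpha$ is finite for uncountably many $\alpha$, then $D$ is countable.
\end{fact}

\begin{proof}
Otherwise $D$ meets every level. The nonempty finite sets $D\cap T_\alpha$, with the restriction maps, have a nonempty inverse limit. This gives an uncountable chain.
\end{proof}

Call $D\subset T$ {\em thin} if it is closed under initial segments and meets each level in a finite set. Both of our examples rest on the following lemma.

\begin{lemma}\label{l:tree}
Let $\Gamma\subset\w_1$ be uncountable. For $\gamma\in\Gamma$, let $D_\gamma\subset T$ be thin and let $\lambda(\gamma)<\w_1$. For $\beta<\w_1$, let $q_\beta$ be a map from $\Gamma$ to a separable complete metric space. Then there is a strictly increasing sequence $(\gamma_k)$ in $\Gamma$, with supremum $\delta$, such that
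\begin{enumerate}
\item[{\rm (a)}] $\lambda(\gamma_k)<\gamma_{k+1}$ for all $k$;
\item[{\rm (b)}] for every $\beta<\delta$, the sequence $(q_\beta(\gamma_k))_k$ converges;
\item[{\rm (c)}] for every $s\in T_\delta$ there is $\beta<\delta$ such that $s\res\beta\notin D_{\gamma_k}$ for all but finitely many $k$.
\end{enumerate}
\end{lemma}

Note that $\beta$ in (c) can be replaced by any larger ordinal below $\delta$.

\begin{proof}
Let $N$ be a countable elementary submodel of a sufficiently large $H(\theta)$ that contains $T$ and the given data. Put $\delta=N\cap\w_1$, and write $\delta=\{\beta_k:k\in\w\}$ and $T_\delta=\{s_k:k\in\w\}$. We construct uncountable sets $\Gamma=\Gamma_{-1}\supset\Gamma_0\supset\Gamma_1\supset\cdots$, all belonging to $N$, such that for $k\geq0$
\begin{enumerate}
\item[(1)] $\operatorname{diam}q_{\beta_j}(\Gamma_k)\le2^{-k}$ for $j\le k$;
\item[(2)] there is $\beta<\delta$ with $s_k\res\beta\notin D_\gamma$ for all $\gamma\in\Gamma_k$.
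\end{enumerate}

By separability, $\Gamma_{k-1}$ has an uncountable subset $\Gamma'$ satisfying (1). By elementarity we can take $\Gamma'\in N$. The set
\[
D=\{u\in T:u\in D_\gamma\text{ for all but countably many }\gamma\in\Gamma'\}
\]
belongs to $N$ and is closed under initial segments. Since $T_\alpha$ is countable, $D\cap T_\alpha$ is contained in some $D_\gamma$. So $D$ is thin, and it is countable by Fact \ref{f:finite}. The least $\beta$ with $D\cap T_\beta=\emptyset$ lies in $N$. Hence $\beta<\delta$ and $T_\beta\subset N$. It follows that $\Gamma_k=\{\gamma\in\Gamma':s_k\res\beta\notin D_\gamma\}$ is uncountable and belongs to $N$. This completes the construction.

By elementarity we can now choose $\gamma_k\in\Gamma_k\cap N$ larger than $\beta_k$ and, for $k>0$, larger than $\gamma_{k-1}$ and $\lambda(\gamma_{k-1})$. Then $\sup_k\gamma_k=\delta$ and (a) holds. Conditions (b) and (c) follow from (1) and (2).
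\end{proof}

We turn to the space $X$ of Theorem \ref{t:main}. It is a zero-dimensional imitation of a nonmetrizable manifold, in which a path to a distant point must cross the boundaries of countably many given compact sets. For the failure of the MOP in such manifolds, see \cite{CGGM}.

Take the topological sum of $T\times(\w+1)$ and $T\times\w$. Denote the points of the first summand by $(t,x)$ and those of the second by $\langle t,n\rangle$. The space $X$ is obtained by making the identifications
\[
\langle v,n\rangle=(v^*,n)\qquad\text{for all successor nodes $v$ and all $n<\w$}.
\]
Only isolated points are identified, in pairs, so both summands are open subspaces of $X$. The countable compact open sets
\[
G(t)=[t]\times(\w+1),\qquad H_n(t)=\{\langle u,n\rangle:u\in[t]\}
\]
cover $X$. The intersection $G(t)\cap H_n(t')$ has at most one point, since $v\subset t'$ and $v^*\subset t$ force $v^-$ to be the node at which $t$ and $t'$ split. Removing this point separates any point of $G(t)$ outside the second summand from any point of $H_n(t')$ outside the first. Hence $X$ is Hausdorff. It is locally compact and first countable, and $|X|=\w_1$.

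Define $\pi:X\to T$ by $\pi(t,x)=t$, and by $\pi\langle t,n\rangle=t$ if $t$ is not a successor node. For $\beta<\w_1$ and a successor node $u$, put
\[
X_\beta=\{x\in X:|\pi(x)|\le\beta\},\qquad X[u]=\{x\in X:u\subset\pi(x)\}.
\]
The traces of $X[u]$ on the two summands are
\[
\{t:u\subset t\}\times(\w+1)\quad\text{and}\quad\big(\{t:u\subsetneq t\}\cup\{u^*\}\big)\times\w,
\]
so $X[u]$ is open. The set $X_\beta$ is open too, and $X\setminus X_\beta$ is the disjoint union of the sets $X[u]$, $u\in T_{\beta+1}$. Thus all these sets are clopen. Moreover, $X_\beta$ is second countable and is the union of an increasing sequence of compact open sets. Finally,
\begin{equation}\label{e:thin}
\text{if $M\subset X$ is compact, then $\pi(M)$ is contained in a thin set.}
\end{equation}
Indeed, $\pi$ maps $G(t)$ and $H_n(t)$ into the thin set consisting of $[t]$ and the nodes $v^*$ for successor nodes $v\in[t]$.

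\begin{proposition}\label{p:bad}
The space $X$ has a moving off family $\KK$ of cardinality at most $\w_1$ such that, for every countable $\KK'\subset\KK$, some compact set meets all members of $\KK'$.
\end{proposition}

\begin{proof}
For a nonempty finite $F\subset T$, put $[F]=\bigcup_{t\in F}[t]$. Let $\partial F$ be the nonempty set of all successor nodes $v\notin[F]$ with $v^-\in[F]$. Let $C(F,n)$ be the closure in $X$ of $\{(v,n):v\in\partial F\}$, and let $\KK$ consist of all the sets $C(F,n)$, $n<\w$.

If $v\in\partial F$, then $v^*\subset t^\frown i$ for some $t\in F$ and $i\in\{0,1\}$. Hence $(v,n)=\langle v^*,n\rangle\in H_n(t^\frown i)$. So $C(F,n)$ is compact.

Every compact subset of $X$ is contained in an open set of the form
\[
\bigcup_{t\in F}\Big(G(t)\cup\bigcup_{m<n}H_m(t)\Big).
\]
This set contains no point $(v,n)$ with $v\in\partial F$, so it misses $C(F,n)$. Thus $\KK$ is moving off.

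Given sets $C(F_k,n_k)$, $k\in\w$, take $s\in T$ higher than all nodes of $\bigcup_kF_k$. Let $v_k$ be the shortest initial segment of $s$ outside $[F_k]$. It is not the root. It is not a limit node either, since otherwise one element of the finite set $F_k$ would extend all proper initial segments of $v_k$, and hence $v_k$ itself. So $v_k\in\partial F_k$, and $(v_k,n_k)\in G(s)\cap C(F_k,n_k)$ for every $k$.
\end{proof}

The next proof follows the scheme of Mazur's theorem on sequentially continuous functions on products \cite{Mazur}: we show that such a function depends on countably many coordinates.

\begin{proposition}\label{p:sR}
Let $Y$ be a separable Banach space and $E=\CC(X,Y)$. Then every sequentially continuous function $\Phi:E\to\IR$ is continuous.
\end{proposition}

\begin{proof}
The formula $P_\beta f=\one_{X_\beta}f$ defines a continuous projection of $E$. Its range is isomorphic to $\CC(X_\beta,Y)$, which is separable and completely metrizable.

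{\em Step 1. For every $f\in E$ there is $\gamma<\w_1$ such that $\Phi(f+d)=\Phi(f)$ whenever $d\in E$ vanishes on $X_\gamma$.}

Suppose that for each $\gamma$ there is $d_\gamma$ vanishing on $X_\gamma$ with $\Phi(f+d_\gamma)\ne\Phi(f)$. The countable sum $\sum_{u\in T_{\gamma+1}}\one_{X[u]}d_\gamma$ converges to $d_\gamma$ in $E$. By sequential continuity we may therefore assume that $d_\gamma$ vanishes outside $\bigcup_{u\in F_\gamma}X[u]$, for some finite $F_\gamma\subset T_{\gamma+1}$. Choose $\eta>0$ and an uncountable $\Gamma$ such that
\[
|\Phi(f+d_\gamma)-\Phi(f)|>\eta\qquad\text{for }\gamma\in\Gamma.
\]
Apply Lemma \ref{l:tree} with $D_\gamma=[F_\gamma]$ and with constant $\lambda$ and $q_\beta$.

We claim that every $x\in X$ has a neighborhood on which almost all $d_{\gamma_k}$ vanish. If $\beta=|\pi(x)|<\delta$, take $X_\beta$. Otherwise put $s=\pi(x)\res\delta$, and take a successor ordinal $\beta<\delta$ as in (c). For large $k$, each $u\in F_{\gamma_k}$ has height above $\beta$ and does not extend $s\res\beta$. So $d_{\gamma_k}$ vanishes on the neighborhood $X[s\res\beta]$ of $x$. This proves the claim. Hence $d_{\gamma_k}\to0$ in $E$, which contradicts the choice of $\eta$.

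{\em Step 2. There is $\gamma<\w_1$ such that $\Phi(f)=\Phi(P_\gamma f)$ for all compactly supported $f\in E$.}

Otherwise there are $\eta>0$, an uncountable $\Gamma$, and maps $f_\gamma$ with compact supports $M_\gamma$ such that
\[
|\Phi(f_\gamma)-\Phi(P_\gamma f_\gamma)|>\eta\qquad\text{for }\gamma\in\Gamma.
\]
Using \eqref{e:thin}, choose thin sets $D_\gamma\supset\pi(M_\gamma)$. Apply Lemma \ref{l:tree} with these sets, with constant $\lambda$, and with $q_\beta(\gamma)=f_\gamma|_{X_\beta}\in\CC(X_\beta,Y)$.

On $X_\beta$, $\beta<\delta$, the sequence $(f_{\gamma_k})$ converges locally uniformly by (b), and $P_{\gamma_k}f_{\gamma_k}=f_{\gamma_k}$ there for large $k$. If $|\pi(x)|\ge\delta$, then by (c) the point $x$ has a neighborhood of the form $X[u]$ with $u\notin D_{\gamma_k}$ for almost all $k$. For these $k$, both $f_{\gamma_k}$ and $P_{\gamma_k}f_{\gamma_k}$ vanish on $X[u]$. Thus the two sequences converge locally uniformly on $X$ to the same map. This map is continuous, so both sequences converge to it in $E$. This contradicts the choice of $\eta$.

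{\em Step 3.} Let $\gamma$ be as in Step 2, and let $f\in E$. By Step 1, $\Phi(f)=\Phi(P_\beta f)$ for some $\beta\ge\gamma$. The map $P_\beta f$ is the limit of a sequence of compactly supported maps. So Step 2 and sequential continuity give
\[
\Phi(f)=\Phi(P_\beta f)=\Phi(P_\gamma P_\beta f)=\Phi(P_\gamma f).
\]
The restriction of $\Phi$ to the metrizable space $P_\gamma E$ is continuous. Hence $\Phi=\Phi\circ P_\gamma$ is continuous.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Part (i) follows from Proposition \ref{p:sR}, since a function that is continuous on compact sets is sequentially continuous. The family $\KK$ of Proposition \ref{p:bad} has no infinite compact-finite subfamily. So $X$ has neither $(\kappa_k)$ nor the MOP, and (ii) follows from Theorem \ref{t:Sakai} and \cite{GM}. The family $\KK$ is also moving off in $X\oplus K$, and has no infinite compact-finite subfamily there. As $|\KK|\le\w_1$, Proposition \ref{p:small} gives (iii).
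\end{proof}

\section{Proof of Theorem \ref{t:notkR} and final questions}\label{s:notkR}

We keep the tree $T$ and construct a new space $X$. Fix distinct points $r_\alpha$, $\alpha<\w_1$, of the Cantor set $2^\w$ with its usual metric. Consider the closed subspace
\[
Z=\{(t,r)\in T\times2^\w:\ t\text{ is a limit node, or }r=r_{|t|}\}
\]
of $T\times2^\w$. We identify a nonlimit node $t$ with the isolated point $(t,r_{|t|})$. For every successor ordinal $\alpha<\w_1$, add a new point $\infty_\alpha$ whose basic neighborhoods are the cofinite subsets of $K_\alpha=T_\alpha\cup\{\infty_\alpha\}$ containing $\infty_\alpha$. Let $X$ be the resulting space, with $Z$ as an open subspace.

The sets $K_\alpha$ and $R(t)=Z\cap([t]\times2^\w)$ are compact, open and metrizable, and they cover $X$. Each $R(t)\cap K_\alpha$ has at most one point. It follows that $X$ is Hausdorff, locally compact and first countable. Every compact subset of $X$ lies in a compact open set
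\[
M(F,B)=R(F)\cup\bigcup_{\alpha\in B}K_\alpha,\qquad R(F)=\bigcup_{t\in F}R(t),
\]
where $F\subset T$ is finite and $B$ is a finite set of successor ordinals.

Give $(t,r)$ the height $|t|$ and $\infty_\alpha$ the height $\alpha$. The set $X_\beta$ of all points of height at most $\beta$ is clopen and second countable. Put $E=\CC(X)$.

\begin{proposition}\label{p:notkR}
The space $E$ is not a $k_\IR$-space.
\end{proposition}

\begin{proof}
Define
\[
\Phi(f)=\inf_{\gamma<\w_1}\ \sup_{\alpha>\gamma}\ \min\{1,|f(\infty_\alpha)|\},
\]
where $\alpha$ runs over countable successor ordinals. The functions $\one_{X\setminus X_\beta}$ tend to $0$ in $E$ as $\beta\to\w_1$, and $\Phi$ equals $1$ at each of them. So $\Phi$ is not continuous. We show that it is continuous on every compact $S\subset E$. Since $X$ is locally compact, the map $e=e_S:X\to C(S)$ is continuous.

Fix $\eps>0$, and choose $s_\delta\in T_\delta$ for every nonzero limit $\delta<\w_1$. The set of all $e(s_\delta\res\alpha)$, for successor ordinals $\alpha<\delta$, lies in the compact set $e(R(s_\delta))$. It thus contains a finite $\eps$-net of itself, and this net lies in $e(R(s_\delta\res\beta(\delta)))$ for some $\beta(\delta)<\delta$. By Fodor's lemma and the countability of the levels, $s_\delta\res\beta(\delta)$ is one and the same node $u$ for uncountably many $\delta$. Let $D$ be the union of the sets $[s_\delta]$ over these $\delta$. Then
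\[
\dist\big(e(t),e(R(u))\big)\le\eps\qquad\text{for all successor nodes }t\in D.
\]
By Fact \ref{f:finite}, $D\cap T_\alpha$ is infinite for all sufficiently large $\alpha$. For such successor ordinals $\alpha$ we have $\infty_\alpha\in\overline{D\cap T_\alpha}$. So $e(\infty_\alpha)$ is within $\eps$ of the compact set $e(R(u))$.

Applying this with $\eps=1,\frac12,\frac13,\dots$, we find $\gamma<\w_1$ such that $\{e(\infty_\alpha):\alpha>\gamma\}$ is totally bounded in $C(S)$. This family is therefore equicontinuous on $S$, and the continuity of $\Phi|_S$ follows.
\end{proof}

To prove that $E$ is Ascoli we need the following lemma. The Cantor set was introduced for this purpose: it keeps different sets $K_\alpha$ apart in the limit.

\begin{lemma}\label{l:glue}
Let $\Gamma\subset\w_1$ be uncountable. For $\gamma\in\Gamma$, let $M_\gamma=M(F_\gamma,B_\gamma)$ and $a_\gamma\in C(X,\IR^2)$. Then there are a strictly increasing sequence $(\gamma_k)$ in $\Gamma$, with supremum $\delta$, and a convergent sequence $(h_k)$ in $\CC(X,\IR^2)$ such that
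\begin{enumerate}
\item[{\rm (i)}] $M_{\gamma_k}\subset X_\delta$, and $h_k=a_{\gamma_k}$ on $M_{\gamma_k}$;
\item[{\rm (ii)}] the sequence of sets $R(F_{\gamma_k})\setminus X_{\gamma_k}$ is locally finite.
\end{enumerate}
\end{lemma}

\begin{proof}
Shrinking $\Gamma$, we may assume that there are integers $m$ and $c$ such that, for all $\gamma\in\Gamma$, the set $B_\gamma$ has exactly $m$ elements, the points $r_\alpha$, $\alpha\in B_\gamma$, are at mutual distances at least $1/c$, and $\|a_\gamma\|_{M_\gamma}\le c$. Apply Lemma \ref{l:tree} with $D_\gamma=[F_\gamma]$, with $\lambda(\gamma)$ chosen so that $M_\gamma\subset X_{\lambda(\gamma)}$, and with
\[
q_\beta(\gamma)=\big(\one_{M_\gamma}a_\gamma,\ \one_{M_\gamma}\big)\big|_{X_\beta}\in\CC(X_\beta,\IR^3).
\]
By (a), $M_{\gamma_k}\subset X_\delta$. Write $B_{\gamma_k}=\{\alpha_k^1,\dots,\alpha_k^m\}\subset\delta$, and list $T_\delta$ without repetitions as $s_0,s_1,\dots$. By a diagonal argument we may pass to a subsequence so that, for all $i$ and $n$, the limits
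\[
\rho^i=\lim_kr_{\alpha_k^i}\in2^\w,\qquad c_n^i=\lim_ka_{\gamma_k}(s_n\res\alpha_k^i)\in\IR^2
\]
exist. The points $\rho^1,\dots,\rho^m$ are distinct. So there are $b_n\in C(2^\w,\IR^2)$ with $b_n(\rho^i)=c_n^i$ for all $i$.

Using (c), choose $\beta_n$ with $\gamma_n\le\beta_n<\delta$ such that $s_n\res\beta_n\ne s_j\res\beta_n$ for $j<n$, and $s_n\res\beta_n\notin[F_{\gamma_k}]$ for almost all $k$. The compact open sets $V_n=R(s_n)\setminus X_{\beta_n}$ are pairwise disjoint, and
\begin{equation}\label{e:miss}
\text{for each $n$, we have $V_n\cap R(F_{\gamma_k})=\emptyset$ for almost all $k$.}
\end{equation}
The open sets
\begin{equation}\label{e:cover}
X_\beta\ \ (\beta<\delta),\qquad V_0,V_1,\dots,\qquad X\setminus X_\delta
\end{equation}
cover $X$. Each of them meets only finitely many of the sets $R(F_{\gamma_k})\setminus X_{\gamma_k}$, which proves (ii). Each of them also meets only finitely many $V_n$. So we can define $b\in C(X,\IR^2)$ by $b(t,r)=b_n(r)$ on $V_n$ and $b=0$ outside $\bigcup_nV_n$. Put
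\[
h_k=b+d_k,\qquad d_k=\one_{M_{\gamma_k}}(a_{\gamma_k}-b).
\]
Then (i) holds. It remains to check that $(d_k)$ converges locally uniformly on each set in \eqref{e:cover}. On $X_\beta$ this follows from (b). On $X\setminus X_\delta$ all $d_k$ vanish. By \eqref{e:miss}, for large $k$ the only points of $V_n$ at which $d_k$ can be nonzero are those of the form $s_n\res\alpha_k^i$. The value of $d_k$ at such a point of $V_n$ is
\[
a_{\gamma_k}(s_n\res\alpha_k^i)-b_n(r_{\alpha_k^i}),
\]
and this expression tends to $c_n^i-b_n(\rho^i)=0$. So $d_k\to0$ uniformly on $V_n$.
\end{proof}

\begin{proposition}\label{p:Ascoli}
The space $E$ is Ascoli.
\end{proposition}

\begin{proof}
Let $\SSS\subset\CC(E)$ be compact. It is equicontinuous on compact subsets of $E$, so
\begin{equation}\label{e:equi}
\text{if $h_k\to h$ in $E$ and $\psi_k\in\SSS$, then $\psi_k(h_k)-\psi_k(h)\to0$.}
\end{equation}
Call $(\psi,f,g)\in\SSS\times E\times E$ a {\em $\gamma$-witness} if $f=g$ on $X_\gamma$ and $\psi(f)>\psi(g)$. Call it {\em special} if, in addition, $f=g$ outside $R(F)$ for some finite $F\subset T$.

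Suppose that a $\gamma$-witness $(\psi_\gamma,f_\gamma,g_\gamma)$ is given for each $\gamma<\w_1$. Choose $\eta>0$ and an uncountable $\Gamma$ with $\psi_\gamma(f_\gamma)-\psi_\gamma(g_\gamma)>3\eta$ for $\gamma\in\Gamma$. By the continuity of $\psi_\gamma$ at $f_\gamma$ and $g_\gamma$, there are sets $M_\gamma=M(F_\gamma,B_\gamma)$, $\gamma\in\Gamma$, such that
\begin{equation}\label{e:gap}
\psi_\gamma(f')-\psi_\gamma(g')>\eta\quad\text{whenever $f'=f_\gamma$ and $g'=g_\gamma$ on $M_\gamma$.}
\end{equation}
If the witnesses are special, we enlarge $F_\gamma$ so that $f_\gamma=g_\gamma$ outside $R(F_\gamma)$. Lemma \ref{l:glue}, applied to $a_\gamma=(f_\gamma,g_\gamma)$, gives ordinals $\gamma_k$ increasing to $\delta$ and convergent sequences $f'_k\to f$ and $g'_k\to g$ in $E$ such that $f'_k=f_{\gamma_k}$ and $g'_k=g_{\gamma_k}$ on $M_{\gamma_k}\subset X_\delta$. We use this construction twice.

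{\em Step 1. There is $\xi<\w_1$ for which no special $\xi$-witness exists.}

Otherwise, carry out the construction with special witnesses. The difference $f_{\gamma_k}-g_{\gamma_k}$ vanishes outside $R(F_{\gamma_k})\setminus X_{\gamma_k}$, so it tends to $0$ by Lemma \ref{l:glue}(ii). Hence $f''_k=g'_k+f_{\gamma_k}-g_{\gamma_k}$ tends to $g$, and $f''_k=f_{\gamma_k}$ on $M_{\gamma_k}$. By \eqref{e:gap}, $\psi_{\gamma_k}(f''_k)-\psi_{\gamma_k}(g'_k)>\eta$ for all $k$. This contradicts \eqref{e:equi}.

{\em Step 2. There is $\gamma<\w_1$ for which no $\gamma$-witness exists.}

Otherwise, carry out the construction with $\Gamma$ lying above the ordinal $\xi$ of Step 1. Let $\psi\in\SSS$ be a cluster point of $(\psi_{\gamma_k})$. For $\beta<\delta$ put
\[
f^\beta=g+\one_{X_\delta\setminus X_\beta}(f-g),\qquad f_k^\beta=g'_k+\one_{X_\delta\setminus X_\beta}(f'_k-g'_k).
\]
Then $f_k^\beta\to f^\beta$. If $\gamma_k\ge\beta$, then $f_{\gamma_k}=g_{\gamma_k}$ on $X_\beta$, and so $f_k^\beta=f_{\gamma_k}$ on $M_{\gamma_k}$. From \eqref{e:gap} and \eqref{e:equi} we get $\liminf_k\big(\psi_{\gamma_k}(f^\beta)-\psi_{\gamma_k}(g)\big)\ge\eta$. Therefore
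\begin{equation}\label{e:limitgap}
\psi(f^\beta)-\psi(g)\ge\eta\qquad\text{for all }\beta<\delta.
\end{equation}

Since $\psi$ is continuous at $g$, there is $M=M(F,B)$ such that $|\psi(h)-\psi(g)|<\eta$ whenever $h=g$ on $M$. The limit ordinal $\delta$ is not in $B$, so we can choose $\beta$ with $\xi\le\beta<\delta$ and $M\cap(X_\delta\setminus X_\beta)\subset R(F)$. Let $h$ be equal to $g$ on $M$ and to $f^\beta$ outside $M$. By \eqref{e:limitgap}, $\psi(f^\beta)>\psi(h)$. Moreover, $f^\beta=h$ outside $M\cap(X_\delta\setminus X_\beta)$. Thus $(\psi,f^\beta,h)$ is a special $\xi$-witness, a contradiction.

{\em Step 3.} Let $\gamma$ be as in Step 2, and put $Pf=\one_{X_\gamma}f$. Then $\psi=\psi\circ P$ for every $\psi\in\SSS$. The space $PE\cong\CC(X_\gamma)$ is metrizable, hence Ascoli. So the restrictions of the members of $\SSS$ to $PE$ are equicontinuous. As $P$ is continuous, $\SSS$ is equicontinuous on $E$.
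\end{proof}

Theorem \ref{t:notkR} follows from Propositions \ref{p:notkR} and \ref{p:Ascoli}.

\medskip

We end with two questions. Let $X$ be the space of Theorem \ref{t:main} and let $K$ be the double arrow space. By Theorem \ref{t:lc}, both $X$ and $X\oplus K$ are locally compact first countable $\mu$-spaces. However, $\CC(X)$ is Ascoli and $\CC(X\oplus K)$ is not. So the converse of Theorem \ref{t:lc} fails. More generally, the Ascoli property of $\CC(X)$ cannot be characterized by any condition on $X$ that is preserved by adding a compact summand, as $(\kappa_k)$ and the MOP are.

\begin{question}
Is there an intrinsic description of the locally compact spaces $X$ for which $\CC(X)$ is Ascoli?
\end{question}

By Theorem \ref{t:lc}, such a description would cover all spaces of point-countable type.

The space of Theorem \ref{t:notkR} fails the MOP. Indeed, the sets $K_\alpha$ form a moving off family, and any countably many of them are met by a single set $R(t)$.

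\begin{question}
Is there, in ZFC, a locally compact space $X$ such that $\CC(X)$ is Baire but not a $k_\IR$-space?
\end{question}

\end{document}
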